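\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\sech}{sech}

\title{Equivariant uniqueness and nondegeneracy of the Carlotto--Schulz minimal hypertori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider embedded minimal hypersurfaces of the round sphere $S^{2p}$ that are diffeomorphic to $S^1\times S^{p-1}\times S^{p-1}$ and invariant under $SO(p)\times SO(p)$. For every $p\ge2$, we show that the example of Carlotto and Schulz is the only one, and that it is nondegenerate with index three among invariant variations. In particular, an embedded minimal three-torus in $S^4$ whose symmetry group has dimension at least two is congruent to their example. The result holds for every isoparametric family with at least two principal curvatures and equal multiplicities. After proving that the profile curve is convex and symmetric, we rewrite its equation as a cooperative system in the logarithmic derivatives of the orbit volume. When both multiplicities are large, we also obtain uniqueness for unequal multiplicities and for the corresponding self-shrinkers, including those of McGrath.
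\end{abstract}

\section{Introduction and main results}

We consider the equation
\begin{equation}\label{eq1.1}
\kappa=\nabla\Phi\cdot\nu
\end{equation}
for a curve with curvature $\kappa$ and unit normal $\nu$ in the strip $\R\times(0,\frac\pi g)$, where
\begin{equation}\label{eq1.2}
\Phi(\xi,\theta)=n\log\cosh\xi-\log V(\theta),\qquad
V(\theta)=\sin^{m_1}\frac{g\theta}2\,\cos^{m_2}\frac{g\theta}2,
\end{equation}
and $n-1=\frac g2(m_1+m_2)$. A circle with its outward normal has $\kappa>0$. The solutions are the critical points of $\int e^{-\Phi}\,ds$, and we call them geodesics. Simple closed geodesics generate embedded minimal hypersurfaces of $S^{n+1}$. For $g\ge2$ and $m_1=m_2$, we prove that there is exactly one such curve and compute its index and nullity. Neither convexity nor reflection symmetry is assumed.

Let $M\subset S^n$ be a closed connected isoparametric hypersurface with $g$ distinct principal curvatures. By the work of M\"unzner \cite{Munzner}, $g\in\{1,2,3,4,6\}$, and the multiplicities alternate between two values $m_1,m_2$. The parallel hypersurfaces $M_\theta$, $0<\theta<\frac\pi g$, foliate the complement of the two focal submanifolds. They have volume proportional to $V(\theta)$ and constant mean curvature $V'/V$. A simple closed curve $\Gamma$ in the strip determines the embedded hypersurface
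\[
\Sigma_\Gamma=\{(\tanh\xi,\ \omega\sech\xi):(\xi,\theta)\in\Gamma,\ \omega\in M_\theta\}\subset S^{n+1},
\]
which is diffeomorphic to $S^1\times M$. Its volume is a constant multiple of $\int_\Gamma e^{-\Phi}\,ds$, and it is minimal exactly when \eqref{eq1.1} holds. For group orbits this is the reduction of Hsiang and Lawson \cite{HsiangLawson}. The index and nullity of $\Gamma$ are those of the second variation of this integral. They count deformations of $\Sigma_\Gamma$ through hypersurfaces of the same form.

Brendle \cite{Brendle} proved Lawson's conjecture that the Clifford torus is the only embedded minimal torus in $S^3$. Carlotto and Schulz \cite{CS} found the first embedded minimal three-torus in $S^4$ and raised the question of its uniqueness. More generally, they constructed an embedded minimal $S^1\times S^{p-1}\times S^{p-1}$ in $S^{2p}$ for every $p\ge2$. This is the case $g=2$, $m_1=m_2=p-1$. Their shooting argument does not determine the number of solutions, even among profiles with two reflection symmetries. Perdomo \cite{Perdomo} studied the spectrum of these examples. Existence for unequal multiplicities and for other isoparametric families was obtained by Firester and Tsiamis \cite{FT} and by Lai and Wei \cite{LaiWei}. For invariant hyperspheres, Hsiang \cite{Hsiang} showed that uniqueness fails in low dimensions, and Cheng, Lai, and Wei \cite{CLW} proved it for $O(p)\times O(q)$ with $p,q\ge4$.

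Equation \eqref{eq1.1} also describes self-shrinkers of mean curvature flow. The hypersurface $\{e^\xi\omega:(\xi,\theta)\in\Gamma,\ \omega\in M_\theta\}\subset\R^{n+1}$ satisfies $H=\mathbf x\cdot\nu$ exactly when $\Gamma$ is a geodesic for
\begin{equation}\label{eq1.3}
\Phi(\xi,\theta)=\tfrac12e^{2\xi}-n\xi-\log V(\theta).
\end{equation}
Simple closed geodesics were constructed by Angenent \cite{Angenent} for $g=1$. For equal multiplicities, they were constructed by McGrath \cite{McGrath} when $g=2$ and by Riedler \cite{Riedler} for all $g$. Kleene and M\o ller \cite{KM} conjectured uniqueness when $g=1$. After the compactness and finiteness theorems of \cite{MMM,Mramor}, this was recently proved by Duan \cite{Duan} in $\R^3$, by Peng \cite{Peng} under a reflection symmetry, and by Perdomo and Wei \cite{PW} in general. Uniqueness problems for $g=2$ are posed in \cite{DLN}. We know of no earlier uniqueness theorem for simple closed geodesics of \eqref{eq1.2} or \eqref{eq1.3} with $g\ge2$.

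\begin{theorem}\label{Thm1.1}
Let $g\ge2$ and $m_1=m_2$. There is exactly one simple closed curve $\Gamma$ for which $\Sigma_\Gamma$ is minimal. It is strictly convex and symmetric about the lines $\xi=0$ and $\theta=\frac\pi{2g}$. It has index three and nullity zero.
\end{theorem}

For $g=2$, the leaves are the principal orbits of $SO(p)\times SO(p)$ on $S^{2p}\subset\R\times\R^p\times\R^p$. This gives the equivariant analogue of Lawson's conjecture.

\begin{theorem}\label{Thm1.2}
For every $p\ge2$, the Carlotto--Schulz hypersurface is the only embedded minimal hypersurface of $S^{2p}$ that is invariant under $SO(p)\times SO(p)$ and diffeomorphic to $S^1\times S^{p-1}\times S^{p-1}$.
\end{theorem}

\begin{corollary}\label{Cor1.3}
An embedded minimal three-torus in $S^4$ whose stabilizer in $O(5)$ has dimension at least two is congruent to the Carlotto--Schulz torus.
\end{corollary}

The proof of Theorem~\ref{Thm1.1} also covers the quadratic potential obtained as the multiplicities tend to infinity. We use that case to treat unequal multiplicities and self-shrinkers.

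\begin{theorem}\label{Thm1.4}
There is an absolute constant $m_0$ such that, if $g\ge2$ and $m_1,m_2\ge m_0$, then each of the potentials \eqref{eq1.2} and \eqref{eq1.3} has exactly one simple closed geodesic. This geodesic has index three and nullity zero.
\end{theorem}

Thus McGrath's self-shrinker is unique in its class in all sufficiently high dimensions.

Our uniqueness argument adapts an idea of Gu and Yang \cite{GuYang}, who used it for a critical Choquard equation with Hardy potential. They restrict a Hamiltonian system to its zero energy level and pass to logarithmic derivatives and an auxiliary quotient, in which the equations are cooperative. Two solutions would then remain strictly ordered, although the auxiliary variable has the same terminal value for both. The variational system gives nondegeneracy in the same way.

In our setting, the energy constraint is the unit speed condition, and we use the turning angle $t$ of the curve as the independent variable. Let $\alpha$ and $\beta$ be the negative logarithmic derivatives of the two factors of $e^{-\Phi}$, suitably scaled, and put
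\[
w=\beta^2,\qquad q=\alpha\beta.
\]
These variables satisfy the rational system \eqref{eq3.4}. A Riccati estimate confines every closed profile to a convex region in which the system is cooperative. Since $q$ vanishes at both ends of a quarter of the profile, two symmetric profiles cannot coexist.

It remains to know that every simple closed geodesic is symmetric. We prove convexity by sliding arcs horizontally and stretching them vertically. The use of translations as barriers comes from \cite{KM}. A maximum principle for the difference of two tangent angles then gives both reflections.

The stretching and reflection arguments use $m_1=m_2$. We do not settle unequal multiplicities or the self-shrinker problem when a multiplicity is less than $m_0$, and our proof gives no value for $m_0$. We also make no claim about hypertori with less symmetry. For self-shrinking tori in $\R^3$, uniqueness fails without rotational symmetry \cite{Palasek}.

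Convexity and symmetry are proved in Section~2, and existence and uniqueness in Section~3. Section~4 computes the index and nullity and proves the first three statements above. Section~5 contains the proof of Theorem~\ref{Thm1.4}.

\section{Comparison, convexity, and symmetry}

In Sections~2--4 we take $\Phi(x,y)=A(x)+B(y)$, where $A(0)=B(0)=0$ and the functions $\alpha=A'$ and $\beta=B'$ solve
\begin{equation}\label{eq2.1}
\alpha'=1-\varepsilon\alpha^2,\qquad \beta'=\mu+\delta\beta^2,\qquad \alpha(0)=\beta(0)=0,
\end{equation}
with
\[
0\le\varepsilon\le\tfrac12,\qquad 0\le\delta\le1,\qquad \mu>1.
\]
Suppose $m_1=m_2=m$ and $g\ge2$. Then $n=gm+1$, and the substitution $x=\sqrt n\,\xi$, $y=\sqrt n(\theta-\frac\pi{2g})$ in \eqref{eq1.2} gives
\[
\alpha=\sqrt n\tanh\frac{x}{\sqrt n},\qquad \beta=\frac{n-1}{\sqrt n}\tan\frac{gy}{\sqrt n}.
\]
This is \eqref{eq2.1} with $\varepsilon=\frac1n$, $\delta=\frac1m$, and $\mu=\frac{g(n-1)}n\ge\frac43$.

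In general, $\alpha$ is defined on $\R$ and $\beta$ on a maximal interval $(-\ell,\ell)$, with $\ell=\infty$ if $\delta=0$. Both are odd, $\beta$ is convex on $[0,\ell)$, and
\[
\Phi\ge0,\qquad 0<\alpha'\le1<\beta'.
\]
If $\delta>0$, then $e^{-B}=\cos^{1/\delta}(\sqrt{\mu\delta}\,y)$. Hence $\int_0^\ell e^B\,dy=\infty$ in all cases.

Dots denote derivatives in Euclidean arc length. With $\nu=(\cos\psi,\sin\psi)$, equation \eqref{eq1.1} reads
\begin{equation}\label{eq2.2}
\dot x=-\sin\psi,\qquad \dot y=\cos\psi,\qquad \dot\psi=\kappa=\alpha\cos\psi+\beta\sin\psi.
\end{equation}
Differentiating, we obtain
\begin{gather}
\frac d{ds}(e^{-\Phi}\dot x)=-\alpha e^{-\Phi},\qquad
\frac d{ds}(e^{-\Phi}\dot y)=-\beta e^{-\Phi},\label{eq2.3}\\
\frac d{ds}(e^{-\Phi}\kappa)=e^{-\Phi}(\beta'-\alpha')\sin\psi\cos\psi.\label{eq2.4}
\end{gather}
A graph $y=u(x)$ is a geodesic when
\begin{equation}\label{eq2.5}
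u''=(1+u'^2)\bigl(\alpha(x)u'-\beta(u)\bigr).
\end{equation}
For a graph $x=f(y)$, oriented upward so that $|\psi|<\frac\pi2$, the equations are
\begin{equation}\label{eq2.6}
f'=-\tan\psi,\qquad \psi'=\alpha(f)+\beta(y)\tan\psi.
\end{equation}

Both coordinate axes are geodesics, and reflection in either axis preserves the equation. Any other geodesic meets the axes only transversally. On such a geodesic, \eqref{eq2.3} shows that a critical point of $x$ is either a nondegenerate maximum with $x>0$ or a nondegenerate minimum with $x<0$. The same holds for $y$.

A \emph{right cap} is a geodesic arc $x=f(y)$, $y_1\le y\le y_2$, along which $\kappa>0$ and $\psi$ increases from $-\frac\pi2$ to $\frac\pi2$. Its mirror image in the $y$-axis is a \emph{left cap}. Evaluating $\kappa$ at the endpoints and at $y=0$ gives
\begin{equation}\label{eq2.7}
y_1<0<y_2,\qquad f(0)>0.
\end{equation}

\begin{lemma}\label{Lem2.1}
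Let $\Gamma\subset\R\times(-\ell,\ell)$ be a one-dimensional submanifold without boundary that is closed in $\R^2$. Suppose its components are geodesics other than the axes. Then every local maximum of $x$ on $\Gamma$ lies on a right cap, and there is at most one such point. The same holds for local minima and left caps. These conclusions are also valid for $\mu=1$.
\end{lemma}

\begin{proof}
Orient the curve so that $\psi=0$ at a local maximum of $x$. There $\kappa=\alpha>0$. By \eqref{eq2.4}, the function $e^{-\Phi}\kappa$ does not decrease as we move away from this point, as long as $|\psi|\le\frac\pi2$. Since $\Phi\ge0$, the curvature has a positive lower bound. Thus $\psi$ reaches $\pm\frac\pi2$, and we obtain a right cap $x=f(y)$.

We claim that $\Gamma$ does not meet
\[
E=\{(x,y):y_1<y<y_2,\ x>f(y)\}.
\]
Suppose it does, and let $\tau$ be the infimum of $x-f(y)$ on $\Gamma\cap E$. Near the cap, $\Gamma$ consists of the cap and its two continuations. These leave the endpoints toward the left, so $\tau>0$. A minimizing sequence accumulates at a point $(\bar x,\bar y)\in\Gamma$ with $\bar y\in[y_1,y_2]$ and $\bar x=f(\bar y)+\tau$. Moreover, $\Gamma$ avoids $E_\tau=E\cap\{x<f(y)+\tau\}$.

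If $y_1<\bar y<y_2$, then $\Gamma$ is locally a graph $\tilde f\ge f+\tau$, with equality at $\bar y$. But \eqref{eq2.6} gives
\[
\tilde f''-f''=-(1+f'^2)\bigl(\alpha(f+\tau)-\alpha(f)\bigr)<0\quad\text{at }\bar y,
\]
which is impossible.

If $\bar y=y_2$, write the cap near its top as $y=u(x)$. Near $(\bar x,y_2)$, the set $E_\tau$ contains the region below the $C^1$ graph equal to $y_2$ for $x\le\bar x$ and to $u(x-\tau)$ for $x\ge\bar x$. Hence $\Gamma$ is locally a graph $\tilde u$, with $\tilde u'(\bar x)=0$ and $\tilde u(x)\ge u(x-\tau)$ for $x\ge\bar x$. At a critical point, \eqref{eq2.5} gives $u''=-\beta$ and $u'''=-\alpha\beta$. Therefore $\tilde u-u(\cdot-\tau)$ and its first two derivatives vanish at $\bar x$, while its third derivative is
\[
-\beta(y_2)\bigl(\alpha(\bar x)-\alpha(\bar x-\tau)\bigr)<0.
\]
This is again impossible. The case $\bar y=y_1$ follows by reflection, and the claim is proved.

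By \eqref{eq2.7}, two distinct right caps would cross $y=0$ at distinct points. One of them would then meet the set $E$ of the other. Local minima are treated by reflection.
\end{proof}

\begin{lemma}\label{Lem2.2}
Let $v$ solve \eqref{eq2.5} on $[x_1,x_2]$, be positive in the interior, and vanish at both endpoints. Let $I$ be the smallest interval containing $[x_1,x_2]$ and $0$. Then no solution $u$ of \eqref{eq2.5} on $I$ satisfies both $u>0$ on $I$ and $u>v$ on $[x_1,x_2]$.
\end{lemma}

\begin{proof}
Since $\alpha(x)$ lies between $0$ and $x$, and $\beta(y)>y$ for $y>0$, every solution of \eqref{eq2.5} satisfies
\begin{equation}\label{eq2.8}
u''<0\quad\text{wherever }u>0\text{ and }xu'\le u.
\end{equation}
Suppose a solution $u$ as in the statement exists. The function $u-xu'$ is positive at $0$. At any of its zeros, its derivative $-xu''$ has the sign of $x$, by \eqref{eq2.8}. It therefore has no first zero on either side of $0$, and $xu'<u$ on $I$.

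The quotient $u/v$ attains a minimum $\tau>1$ at some $\bar x\in(x_1,x_2)$. There $u=\tau v$ and $u'=\tau v'$, so $\bar xv'<v$. By \eqref{eq2.8}, $\alpha v'-\beta(v)<0$ near $\bar x$. Convexity gives $\beta(\tau v)\ge\tau\beta(v)$, and hence, near $\bar x$,
\[
(\tau v)''=\tau(1+v'^2)\bigl(\alpha v'-\beta(v)\bigr)
\ge(1+\tau^2v'^2)\bigl(\alpha\tau v'-\beta(\tau v)\bigr).
\]
The inequality is strict where $v'\ne0$. Thus $\tau v$ is a subsolution touching $u$ from below, and the strong maximum principle makes the two functions equal near $\bar x$. This forces $v'\equiv0$ there, contrary to $v''<0$.
\end{proof}

\begin{proposition}\label{Prop2.3}
Every simple closed geodesic is the union of a right cap and a left cap. In particular, it is strictly convex.
\end{proposition}

\begin{proof}
By Lemma~\ref{Lem2.1}, the function $x$ has exactly two critical points, with values $x_-<0<x_+$. The rest of the curve consists of two graphs $u_-<u_+$ over $(x_-,x_+)$. Call a component of $\{u_->0\}$ or $\{u_+<0\}$ an \emph{arch} if its closure lies in $(x_-,x_+)$. By transversality, there are finitely many arches.

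A component that is not an arch ends at $x_+$ or $x_-$. In the first case it is $(f(0),x_+)$, where $f$ describes the right cap. On this interval the graph is a monotone branch of the cap, and $f(0)>0$. The second case is symmetric.

If $u_-(0)\ge0$, it follows that $0$ lies in the closure of an arch of $u_-$. This contradicts Lemma~\ref{Lem2.2} with $v=u_-$ and $u=u_+$. Reflecting in the $x$-axis, we conclude that $u_-(0)<0<u_+(0)$.

Suppose an arch exists. After reflections, we may assume that the leftmost arch in $\{x>0\}$ is a component $(x_1,x_2)$ of $\{u_->0\}$. The function $u_+$ is positive at $0$ and on $[x_1,x_2]$. A zero between $0$ and $x_1$ would be transversal and would produce an arch farther to the left. Thus $u_+>0$ on $[0,x_2]$, again contradicting Lemma~\ref{Lem2.2}.

A local maximum of $u_-$ has positive height, so it would lie in an arch. Hence $u_-$ has no local maximum, and therefore at most one critical point. The same is true of $u_+$. The two caps consequently have the same endpoints.
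\end{proof}

\begin{lemma}\label{Lem2.4}
Let $(f_1,\psi_1)$ and $(f_2,\psi_2)$ solve \eqref{eq2.6}. If
\[
\psi_1\ne\psi_2,\qquad \psi_1'=\psi_2'>0,\qquad y(\tan\psi_1+\tan\psi_2)\ge0
\]
at some point, then $(\psi_1-\psi_2)(\psi_1-\psi_2)''>0$ at that point.
\end{lemma}

\begin{proof}
Put $P=\tan\psi$. Differentiating \eqref{eq2.6} and using $\alpha'=1-\varepsilon(\psi'-\beta P)^2$, we get
\[
\psi''=(\beta'-1)P+\beta(1+P^2)\psi'+\varepsilon P(\psi'-\beta P)^2.
\]
With $a=\psi_1'=\psi_2'$, it follows that
\[
\frac{\psi_1''-\psi_2''}{P_1-P_2}
=\beta'-1+(1-2\varepsilon)a\beta(P_1+P_2)+\varepsilon a^2+\varepsilon\beta^2(P_1^2+P_1P_2+P_2^2)>0.\qedhere
\]
\end{proof}

\begin{proposition}\label{Prop2.5}
Every simple closed geodesic $\Gamma$ is symmetric about both axes.
\end{proposition}

\begin{proof}
Let $[-b_-,b_+]$ be the range of $y$, and put $b=\min\{b_-,b_+\}$. Let $(f,\psi)$ describe the right cap, and let $(\hat f,\hat\psi)$ describe the mirror image of the left cap.

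The pair $(f(-y),-\psi(-y))$ also solves \eqref{eq2.6}. Since $\psi$ is increasing,
\[
y\bigl(\tan\psi(y)-\tan\psi(-y)\bigr)\ge0.
\]
By Lemma~\ref{Lem2.4}, the even function $d(y)=\psi(y)+\psi(-y)$ satisfies $dd''>0$ at each critical point where $d\ne0$. If $\psi(0)\ne0$, then $|d|$ is therefore strictly increasing on $[0,b]$. If $\psi(0)=0$, uniqueness for \eqref{eq2.6} shows that $f$ is even and $b_+=b_-$. The same alternatives hold for $(\hat f,\hat\psi)$.

Suppose $b_+>b_-$. Then $d(b)=\psi(b)-\frac\pi2<0$, so $d<0$ on $[0,b]$. Consequently $\psi(0)<0$ and
\[
\frac d{dy}\bigl(f(y)-f(-y)\bigr)=-\tan\psi(y)-\tan\psi(-y)>0\qquad(0<y<b).
\]
The same inequalities hold for the other cap. Since $\psi(0),\hat\psi(0)<0$, the set $\Gamma\cap\{y\le0\}$ is the graph of $u_-$ over $[-\hat f(0),f(0)]\subset(x_-,x_+)$. Its reflection in the $x$-axis lies inside $\Gamma$, apart from the endpoints. Thus $u_+>-u_-$ on this closed interval, which contains $0$. This contradicts Lemma~\ref{Lem2.2} with $v=-u_-$. Reflection excludes $b_->b_+$ as well.

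Hence $b_+=b_-$ and $d(b)=0$, which forces $\psi(0)=0$. Likewise $\hat\psi(0)=0$, and $\Gamma$ is symmetric about the $x$-axis.

Both $\psi$ and $\hat\psi$ now have the sign of $y$. By Lemma~\ref{Lem2.4}, their difference has neither a positive interior maximum nor a negative interior minimum. It vanishes at $\pm b$, so $\psi=\hat\psi$. The second equation in \eqref{eq2.6} gives $f=\hat f$.
\end{proof}

\section{Existence and uniqueness of the closed profile}

For $0<b<\ell$, follow the geodesic that leaves $(0,b)$ horizontally to the right, and let $t=\frac\pi2-\psi$ be its turning angle. Then
\begin{equation}\label{eq3.1}
x_t=\frac{\cos t}\kappa,\qquad y_t=-\frac{\sin t}\kappa,\qquad
\kappa=\alpha\sin t+\beta\cos t,\qquad (x,y)(0)=(0,b).
\end{equation}
While $y>0$ and $t<\frac\pi2$, the term $\alpha\sin t$ increases, so $\kappa$ stays bounded away from zero. The solution therefore exists, with $\kappa>0$, up to and including the first time at which $y=0$ or $t=\frac\pi2$.

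Let $\mathcal B_0$ be the set of $b$ for which $y$ vanishes before $t=\frac\pi2$, and let $\mathcal B_1$ be the set for which $y>0$ on $[0,\frac\pi2]$. These sets are open and disjoint. We call the remaining values of $b$ \emph{closing}. For such a value, the arc meets the $x$-axis orthogonally, and its reflections form a simple closed geodesic. By Propositions~\ref{Prop2.3} and~\ref{Prop2.5}, every simple closed geodesic arises in this way.

\begin{lemma}\label{Lem3.1}
If $b\notin\mathcal B_1$, then
\begin{equation}\label{eq3.2}
0<\alpha\beta\tan t\le\mu\qquad\text{for }0<y<b.
\end{equation}
Moreover, a closing value exists.
\end{lemma}

\begin{proof}
For $b\notin\mathcal B_1$, regard $\zeta=\alpha\tan t$ as a positive function of $y\in(0,b)$. From \eqref{eq3.1},
\begin{equation}\label{eq3.3}
-\frac{d\zeta}{dy}=\alpha'+\frac{\zeta(\zeta+\beta)}{\sin^2t}
\ge\alpha'+\frac{\zeta^2}{\sin^2t}+\beta\zeta.
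\end{equation}
Together with $\delta\le1$, this gives
\[
\frac d{dy}\frac{e^{-B}}\zeta\ge e^{-B},\qquad
\frac d{dy}(\beta e^{-B})=\bigl(\mu-(1-\delta)\beta^2\bigr)e^{-B}\le\mu e^{-B}.
\]
Integrating from $y=0$, we obtain $e^{-B}/\zeta\ge\beta e^{-B}/\mu$, which is \eqref{eq3.2}.

Next, $\alpha'+\zeta^2/\sin^2t\ge\alpha'+\alpha^2\ge1$. Hence \eqref{eq3.3} also gives $-\frac d{dy}(\zeta e^B)\ge e^B$. Fix $y_*\in(0,\ell)$. If $b>y_*$ and $b\notin\mathcal B_1$, then
\[
\int_{y_*}^be^B\,dy\le\zeta(y_*)e^{B(y_*)}\le\frac{\mu e^{B(y_*)}}{\beta(y_*)}.
\]
The left side diverges as $b\to\ell$, so $\mathcal B_1$ is nonempty.

As $b\to0$, the solution of \eqref{eq2.5} with $u(0)=b$ and $u'(0)=0$ satisfies $u/b\to h$ in $C^1_{\mathrm{loc}}$, where
\[
h''=\alpha h'-\mu h,\qquad h(0)=1,\quad h'(0)=0.
\]
For $x>0$, the function $h$ is decreasing and concave as long as it is positive. It therefore has a transversal zero, and small values of $b$ belong to $\mathcal B_0$. Since $(0,\ell)$ is connected, it contains a closing value.
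\end{proof}

Set
\[
w=\beta(y)^2,\qquad q=\alpha(x)\beta(y),\qquad z=q\tan t.
\]

\begin{lemma}\label{Lem3.2}
While $y>0$ and $t<\frac\pi2$, these variables satisfy
\begin{equation}\label{eq3.4}
\begin{split}
w_t&=F(t,w,q):=-\frac{2w(\mu+\delta w)\tan t}{w+z},\\
q_t&=G(t,w,q):=\frac{w-\varepsilon q^2-(\mu+\delta w)z}{w+z},
\end{split}
\end{equation}
with $(w,q)(0)=(\beta(b)^2,0)$. For $0<t<\frac\pi2$, we have $F_q>0$ and $G_w>0$ in the convex region
\[
w>0,\qquad 0<q\le\mu\cot t.
\]
Closing trajectories lie in this region. On the segments joining two closing trajectories at equal times, $G_q$ is bounded uniformly in $t\in[0,\frac\pi2)$.
\end{lemma}

\begin{proof}
Equations \eqref{eq3.4} follow from \eqref{eq2.1}, \eqref{eq3.1}, and the identity $\beta\kappa=(w+z)\cos t$. Differentiation gives
\[
F_q=\frac{2w(\mu+\delta w)\tan^2t}{(w+z)^2},\qquad
G_w=\frac{z(1+\mu-\delta z)+\varepsilon q^2}{(w+z)^2}.
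\]
Both are positive when $w>0$ and $0<z\le\mu$. By Lemma~\ref{Lem3.1}, closing trajectories satisfy these inequalities. Also,
\[
G_q=-\frac{2\varepsilon q}{w+z}-\frac{\bigl((1+\mu+\delta w)w-\varepsilon q^2\bigr)\tan t}{(w+z)^2}.
\]
On a closing trajectory, $\kappa$ and $\alpha$ have the same limit $\alpha_0>0$ as $t\to\frac\pi2$, and $y\sim\alpha_0^{-1}\cos t$. Thus
\begin{equation}\label{eq3.5}
w=O(\cos^2t),\qquad q=O(\cos t),\qquad z\to\mu.
\end{equation}
These relations pass to convex combinations and bound $G_q$ near $\frac\pi2$. Continuity bounds it on the rest of the interval.
\end{proof}

\begin{proposition}\label{Prop3.3}
There is exactly one simple closed geodesic.
\end{proposition}

\begin{proof}
In view of Lemma~\ref{Lem3.1}, it remains to exclude two closing values $b_1<b_2$. The differences $W=w_2-w_1$ and $Q=q_2-q_1$ solve
\begin{equation}\label{eq3.6}
W_t=\bar F_wW+\bar F_qQ,\qquad Q_t=\bar G_wW+\bar G_qQ,\qquad W(0)>0,\quad Q(0)=0,
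\end{equation}
where the bars denote averages over the segment between the trajectories. The coefficients are continuous on $[0,\frac\pi2)$, and $\bar F_q,\bar G_w>0$ for $t>0$. Variation of constants in each equation shows that $Q$ becomes positive at once and that neither function has a first zero afterward. Hence $W,Q>0$ on $(0,\frac\pi2)$.

The bound on $G_q$ now gives $Q_t\ge-CQ$. Thus $e^{Ct}Q$ is positive and nondecreasing, and $Q(\frac\pi2)>0$. But \eqref{eq3.5} gives $q_1(\frac\pi2)=q_2(\frac\pi2)=0$, a contradiction.
\end{proof}

\section{Nondegeneracy and Morse index}

The second variation of $\int e^{-\Phi}\,ds$ at a geodesic, in the direction $\varphi\nu$, is $-\int\varphi L\varphi\,e^{-\Phi}ds$, where
\begin{equation}\label{eq4.1}
L\varphi=\ddot\varphi-\dot\Phi\dot\varphi+\bigl(\kappa^2+\alpha'\cos^2\psi+\beta'\sin^2\psi\bigr)\varphi.
\end{equation}
Equations \eqref{eq2.2}--\eqref{eq2.4} give
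\begin{equation}\label{eq4.2}
\begin{gathered}
L\cos\psi=\alpha'\cos\psi,\qquad L\sin\psi=\beta'\sin\psi,\\
L(y\cos\psi)=(\alpha'y-\beta-2\kappa\sin\psi)\cos\psi.
\end{gathered}
\end{equation}

On the simple closed geodesic, decompose functions by parity under the two reflections. The spectrum of $-L$ is then the union of the spectra of four Sturm--Liouville problems on the quarter $0\le t\le\frac\pi2$. Denote their eigenvalues by $\lambda_k^{NN},\lambda_k^{ND},\lambda_k^{DN},\lambda_k^{DD}$, $k\ge1$. The two letters indicate a Neumann or Dirichlet condition at $t=0$ and at $t=\frac\pi2$, respectively.

\begin{lemma}\label{Lem4.1}
We have $\lambda_1^{NN}<0<\lambda_2^{NN}$.
\end{lemma}

\begin{proof}
Since $\kappa>0$ on $[0,\frac\pi2]$, the solution of \eqref{eq3.1} on this interval depends smoothly on $b$ near the closing value. Let $X=\partial_bx$ and $Y=\partial_by$ at that value, with $t$ fixed. The functions
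\[
W=\partial_bw=2\beta\beta'Y,\qquad Q=\partial_bq=\alpha'\beta X+\alpha\beta'Y
\]
solve \eqref{eq3.6}, with the coefficients evaluated on the closing trajectory. The argument of Proposition~\ref{Prop3.3} gives $W>0$ on $[0,\frac\pi2)$ and $Q(\frac\pi2)>0$. Since $\beta$ vanishes at $t=\frac\pi2$, we conclude that
\begin{equation}\label{eq4.3}
Y>0\quad\text{on }[0,\tfrac\pi2].
\end{equation}

The normal component $\varphi=X\sin t+Y\cos t$ solves $L\varphi=0$. Differentiating $x_t\sin t+y_t\cos t=0$ in $b$ shows that $\varphi_t=X\cos t-Y\sin t$. In particular, $\varphi(0)=1$ and $\varphi_t(0)=0$. Define the continuous Pr\"ufer angle $\vartheta$ by
\[
(\varphi,-\varphi_t)=r(\cos\vartheta,\sin\vartheta),\qquad r>0,\quad\vartheta(0)=0.
\]
Then $Y=\varphi\cos t-\varphi_t\sin t=r\cos(\vartheta-t)$. By \eqref{eq4.3}, $|\vartheta-t|<\frac\pi2$ throughout, so $0<\vartheta(\frac\pi2)<\pi$.

For the equation $-L\varphi=\lambda\varphi$ with the same initial data, the terminal angle is strictly increasing in $\lambda$. It equals $0$ at $\lambda_1^{NN}$ and $\pi$ at $\lambda_2^{NN}$. The assertion follows.
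\end{proof}

\begin{proposition}\label{Prop4.2}
The simple closed geodesic has index three and nullity zero.
\end{proposition}

\begin{proof}
The functions $\cos\psi$, $\sin\psi$, and $y\cos\psi$ are positive in the interior of the quarter. They satisfy the boundary conditions $DN$, $ND$, and $DD$, respectively. By \eqref{eq4.2}, the operator $L$ maps the first two to positive functions and the third to a negative function. Pairing with the positive first eigenfunctions gives
\[
\lambda_1^{DN}<0,\qquad\lambda_1^{ND}<0,\qquad\lambda_1^{DD}>0.
\]
The min-max principle and Lemma~\ref{Lem4.1} give $\lambda_2^{DN},\lambda_2^{ND}\ge\lambda_2^{NN}>0$. Hence $\lambda_1^{NN}$, $\lambda_1^{ND}$, and $\lambda_1^{DN}$ are negative, and all other eigenvalues are positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm1.1}]
Make the substitution following \eqref{eq2.1} and apply Propositions~\ref{Prop2.3}, \ref{Prop2.5}, \ref{Prop3.3}, and~\ref{Prop4.2}.
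\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm1.2}]
Let $\Sigma$ be such a hypersurface. The nonprincipal orbits in $S^{2p}$ are points and spheres $S^{p-1}$. Their union has dimension $p<2p-1$, so the action on $\Sigma$ has cohomogeneity one.

Suppose $\Sigma$ contains a nonprincipal orbit. By Mostert's theorem \cite{Mostert}, its orbit space is an interval, and $\Sigma$ is the union of disc bundles over the two nonprincipal orbits at the ends. Both have codimension at least two in $\Sigma$. Removing one of them shows that $\pi_1(\Sigma)$ is a quotient of the fundamental group of the other. Thus $\pi_1(\Sigma)$ is cyclic if $p=2$ and trivial if $p\ge3$. By hypothesis, however, it is $\mathbb Z^3$ or $\mathbb Z$, respectively.

It follows that $\Sigma=\Sigma_\Gamma$ for a simple closed curve $\Gamma$, and Theorem~\ref{Thm1.1} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor1.3}]
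The torus is not an equator, so it spans $\R^5$ and its stabilizer acts effectively on it. A compact connected Lie group acting effectively on a closed aspherical manifold is a torus \cite{CR}. The identity component of the stabilizer is therefore a torus of dimension at least two in $SO(5)$. It is conjugate to $SO(2)\times SO(2)$, and we apply Theorem~\ref{Thm1.2}.
\end{proof}

\section{Large multiplicities and the limiting profile}

For $\mu\ge1$, put $\Phi_\infty=\frac12(x^2+\mu y^2)$. This potential has a unique simple closed geodesic $\Gamma_*$, which has index three and nullity zero. For $\mu>1$, this is the case $\varepsilon=\delta=0$ of Propositions~\ref{Prop3.3} and~\ref{Prop4.2}. For $\mu=1$, Abresch and Langer \cite{AL} proved that the unit circle is the only simple closed solution, and on it $L\varphi=\ddot\varphi+2\varphi$.

For any potential, a geodesic with unit tangent $T$ satisfies $\ddot\Phi=\nabla^2\Phi(T,T)-\kappa^2$. If $\Phi$ is convex, it follows that
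\begin{equation}\label{eq5.1}
|\nabla\Phi|^2\le\Delta\Phi\quad\text{at every local minimum of $\Phi$ along a geodesic.}
\end{equation}

\begin{proposition}\label{Prop5.1}
Let $\Phi_j$ be smooth convex functions on horizontal strips exhausting $\R^2$, and suppose $\Phi_j\to\Phi_\infty$ in $C^\infty_{\mathrm{loc}}$. Assume that the sets $\{|\nabla\Phi_j|^2\le\Delta\Phi_j\}$ are uniformly bounded. For large $j$, the potential $\Phi_j$ has exactly one simple closed geodesic, and it has index three and nullity zero.
\end{proposition}

\begin{proof}
Since $\Gamma_*$ has nullity zero, the implicit function theorem gives, for large $j$, a unique geodesic of $\Phi_j$ that is a small normal graph over $\Gamma_*$. By continuity of the eigenvalues, its index and nullity are those of $\Gamma_*$. It suffices to show that every sequence $\Gamma_j$ of simple closed geodesics has a subsequence converging smoothly to $\Gamma_*$ with multiplicity one. By \eqref{eq5.1}, these curves meet a fixed compact set. By \eqref{eq1.1}, their curvatures are locally uniformly bounded.

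We first exclude multiple sheets by the usual stability argument; compare \cite{CM}. Suppose two points of $\Gamma_j$ converge to the same point, while their distance along $\Gamma_j$ stays bounded below. Along a subsequence, the arc length parametrizations starting at these points converge in $C^\infty_{\mathrm{loc}}(\R)$ to geodesics of $\Phi_\infty$. A transversal crossing would persist, so the two limits coincide up to orientation.

On each compact parameter interval, the second arc is eventually a normal graph $h_j$ over the first. If $h_j$ had a zero, embeddedness and uniqueness for the initial value problem would give $h_j\equiv0$, contrary to the choice of the points. Divide $h_j$ by $|h_j(0)|+|\dot h_j(0)|$ and pass to the limit. Up to sign, we obtain a positive solution of $Lh=0$ on $\R$. The zeroth order coefficient in \eqref{eq4.1} is at least one, so
\[
\int_\R\varphi^2e^{-\Phi_\infty}\,ds\le\int_\R\dot\varphi^2e^{-\Phi_\infty}\,ds\le\int_\R\dot\varphi^2\,ds
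\]
for all compactly supported Lipschitz functions $\varphi$. This fails for $\varphi=(1-|s|/R)_+$ when $R$ is large.

A subsequence therefore converges locally smoothly, with multiplicity one, to a nonempty properly embedded union $\Gamma_\infty$ of geodesics. The enclosed domains $\Omega_j$ converge locally to an open set $\Omega_\infty$, which lies on exactly one side of $\Gamma_\infty$ near each of its points. The divergence theorem gives
\[
\int_{\Omega_j}\Delta\Phi_j=\int_{\Gamma_j}\kappa\,ds=2\pi,
\]
so $\Omega_\infty$ has finite area by Fatou's lemma. If $\Gamma_\infty$ has a compact component, that component is $\Gamma_*$, and connectedness of $\Gamma_j$ finishes the proof. Suppose instead that all components are noncompact. Each meets a fixed compact set by \eqref{eq5.1}, so there are finitely many.

If $|x|$ is positive and has negative derivative at a point of a geodesic, then \eqref{eq2.3} shows that $e^{-\Phi_\infty}|\dot x|$ increases while $x\ne0$. Hence $|\dot x|$ is bounded below, and $x$ vanishes after finite length. The same holds for $y$. In particular, every complete geodesic meets both axes. If $\Gamma_\infty$ contained an axis, it would equal that axis, and $\Omega_\infty$ would have infinite area. We may thus apply Lemma~\ref{Lem2.1}. Along each end, $\dot x$ is eventually nonzero, so $\psi$ is bounded and $|x|$ is eventually increasing.

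Suppose that $x$ has a finite limit $x_\infty\ne0$ along an end. Properness gives $|y|\to\infty$. Since $|y|$ has no positive local minimum, $y$ is eventually monotone. By \eqref{eq2.2},
\[
\frac d{ds}(\psi+\mu xy)=(1+\mu)x\dot y.
\]
Integrating and dividing by $y$ yields $\mu x_\infty=(1+\mu)x_\infty$, which is false. Hence $|x|\to\infty$ along every end.

After a reflection, and for $R$ large, $\Gamma_\infty\cap\{x\ge R\}$ is a nonempty finite union of disjoint graphs over $[R,\infty)$. Since $\Omega_\infty$ has finite area, two of them satisfy $u_1<u_2$ and $\int_R^\infty(u_2-u_1)<\infty$. The function $d=\arctan u_2'-\arctan u_1'$ is therefore negative at some $x_0\ge R$. Wherever $d<0$, equation \eqref{eq2.5} gives
\[
d'=x(u_2'-u_1')-\mu(u_2-u_1)<0.
\]
It follows that $u_2'-u_1'\le d\le d(x_0)<0$ on $[x_0,\infty)$, contradicting $u_1<u_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm1.4}]
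It suffices to verify the hypotheses of Proposition~\ref{Prop5.1} along any sequence of families with $g$ fixed and
\[
\sigma=\frac1{m_1}+\frac1{m_2}\longrightarrow0.
\]
Let $(\xi_*,\theta_*)$ be the minimum point of $\Phi$, and subtract the minimum value. Put $k=n$ for \eqref{eq1.2} and $k=2n$ for \eqref{eq1.3}, and set
\[
(x,y)=\sqrt k\,(\xi-\xi_*,\theta-\theta_*),\qquad \alpha=\Phi_x,\qquad\beta=\Phi_y.
\]
In the two cases, respectively,
\begin{equation}\label{eq5.2}
\alpha'=1-\frac{\alpha^2}n>0,\qquad \alpha'=1+\sqrt{\frac2n}\,\alpha>0.
\end{equation}
Write $a_1=m_1\cot\frac{g\theta}2$ and $a_2=m_2\tan\frac{g\theta}2$. Then
\[
\beta=\frac{g(a_2-a_1)}{2\sqrt k},\qquad
\beta'=\frac{g^2}{4k}\Bigl(m_1+m_2+\frac{a_1^2}{m_1}+\frac{a_2^2}{m_2}\Bigr)>0.
\]
Thus $\Phi$ is convex. Eliminating $a_1,a_2$ by means of $a_1a_2=m_1m_2$ gives
\begin{equation}\label{eq5.3}
\beta'=\mu_n+\frac{h^2}2+\frac{m_1-m_2}{2(m_1+m_2)}\,h\sqrt{h^2+2\mu_n},
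\qquad h=\sqrt\sigma\,\beta,\quad \mu_n=\frac{g(n-1)}k.
\end{equation}

By \eqref{eq5.2} and \eqref{eq5.3}, the rescaled strips exhaust the plane and $\Phi\to\Phi_\infty$ in $C^\infty_{\mathrm{loc}}$. Here $\mu=g$ for the sphere and $\mu=\frac g2$ for self-shrinkers, so $\mu\ge1$. The same formulas give
\[
\alpha'\le1+|\alpha|,\qquad \beta'\le\tfrac32\mu_n+\sigma\beta^2.
\]
Once $\sigma\le\frac12$, the inequality $\alpha^2+\beta^2\le\alpha'+\beta'$ therefore bounds $|\alpha|$ and $|\beta|$ uniformly. These functions are increasing and converge locally to $x$ and $\mu y$, so the inequality also bounds $|x|$ and $|y|$ far enough along the sequence. Proposition~\ref{Prop5.1} now applies.
\end{proof}

\end{document}
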